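\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,booktabs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P^2}\newcommand{\hP}{\widehat{\mathbb P}^2}
\newcommand{\fg}{\mathfrak g}\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}\newcommand{\fp}{\mathfrak p}
\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\sE}{\mathsf E}
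\newcommand{\bQ}{\mathbf Q}\newcommand{\bP}{\mathbf P}\newcommand{\bt}{\mathbf t}
\newcommand{\inst}{\mathrm{inst}}\newcommand{\pert}{\mathrm{pert}}
\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}

\title{Instanton partition functions and five-dimensional S-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the S-duality predicted by Tachikawa for the five-dimensional instanton partition functions with adjoint matter of types $\mathsf B_r$ and $\mathsf C_r$, in every rank and with all equivariant parameters. These partition functions are defined as generating series of equivariant $\chi_y$-genera of moduli spaces of framed principal bundles on the plane. More precisely, we show that their Coulomb coefficients are expansions of meromorphic functions, and that $\tau\mapsto-1/2\tau$ exchanges: (1) the partition function of $\mathrm{SO}_{2r+1}$ and that of $\mathrm{PGL}_{2r}$ twisted by its diagram automorphism; (2) the partition function of $\mathrm{PSp}_{2r}$ and that of $\mathrm{PSO}_{2r+2}$ twisted by a diagram involution. It follows that the coefficients are meromorphic Jacobi forms for $\Gamma_0(2)$, as conjectured by Duan, Lee, Nahmgoong and Wang.
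\end{abstract}
\maketitle

\section{Introduction}

\subsection{Instanton partition functions}
Let $G$ be a complex simple group of adjoint type, with maximal torus $T$ and dual Coxeter number $h$. Write $\PP=\A^2\cup\ell$, and let $\Bun^k$ be the moduli space of $G$-bundles on $\PP$ with instanton number $k$ and a trivialization along $\ell$. It is smooth of dimension $2hk$, and $(\C^*)^2\times T$ acts on it. The \emph{instanton partition function with adjoint matter} is the generating series
\[
Z^{\inst}=\sum_{k\geq0}\fq^k y^{-hk}\chi_{-y}(\Bun^k)
\]
of equivariant $\chi_y$-genera. These are taken relative to the Uhlenbeck space \cite{BFG}, and they are rational functions of $(q_1,q_2,t)\in(\C^*)^2\times T$.

After multiplying by an explicit perturbative factor and normalizing, we can expand in the characters $v^\beta=\beta(t)$, with $\beta$ in the positive cone $\bQ_+$ of the root lattice:
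\[
Z^G=\sum_{\beta\in\bQ_+}Z^G_\beta(\tau,a,b,\mu)\,v^\beta,\qquad Z^G_0=1.
\]
Here and below, $e(x)=\exp(2\pi ix)$ and $(\fq,q_1,q_2,y)=(e(\tau),e(a),e(b),e(\mu))$. The \emph{Coulomb coefficients} $Z^G_\beta$ are a priori only formal series in $\fq$.

In type $\mathsf A$, the partition function is given by Nekrasov's sum over partitions \cite{Nek}. Haghighat, Iqbal, Koz\c{c}az, Lockhart and Vafa \cite{HIKLV} expressed its Coulomb coefficients as finite sums of ratios of theta functions, which makes their behaviour under $\tau\mapsto-1/\tau$ visible. In types $\mathsf B$ and $\mathsf C$ no such formula is available, and the modular transform is expected to be a partition function of a different kind.

\subsection{Twisting and S-duality}
A diagram automorphism $\theta$ of $G$ acts on $\Bun^k$. If we evaluate the $\chi_y$-genera at $t\theta$ instead of $t$, we obtain the \emph{twisted partition function} $Z^{G,\theta}$. Its Coulomb coefficients are indexed by the $\theta$-fixed part $\bQ$ of the root lattice. The sums of the $\theta$-orbits of roots form a root system $\Phi_\theta$ with root lattice $\bQ$. We let $H$ be the adjoint group with this root system, and we consider the cases in Table \ref{tab}.

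\begin{table}[ht]
\caption{The dual pairs, for $r\geq2$. The automorphism $\theta$ has order $2$. The two affine Dynkin diagrams in each row are Langlands dual.}
\label{tab}
\begin{tabular}{ccccc}
\toprule
$(G,\theta)$ & Affine type & $\Phi_\theta$ & Affine type & $(H,\id)$\\
\midrule
$(\mathrm{PGL}_{2r},\theta)$ & $\mathsf A^{(2)}_{2r-1}$ & $\mathsf B_r$ & $\mathsf B^{(1)}_r$ & $(\mathrm{SO}_{2r+1},\id)$\\
$(\mathrm{PSO}_{2r+2},\theta)$ & $\mathsf D^{(2)}_{r+1}$ & $\mathsf C_r$ & $\mathsf C^{(1)}_r$ & $(\mathrm{PSp}_{2r},\id)$\\
\bottomrule
\end{tabular}
\end{table}

Tachikawa \cite{Tac} predicted that the five-dimensional maximally supersymmetric gauge theories attached to $(G,\theta)$ and $(H,\id)$, compactified on a circle, are S-dual. Hwang, Kim and Kim \cite{HKK} stated the resulting expectation for instanton partition functions and examined it in special limits of the parameters.

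Let $\rho$ be the half-sum of the positive roots of $\Phi_\theta$. Normalize the invariant form so that short roots have square $2$, and put
\[
\iota_\beta(a,b,\mu)=\tfrac12(\beta,\beta)\,ab+(\rho,\beta)\,\mu(\mu+a+b).
\]
Our main result establishes the duality with all parameters present (see Theorem \ref{thm:duality}).

\begin{thm}\label{thm:main}
For each row of Table \ref{tab} and every $\beta\in\bQ_+$, the series $Z^H_\beta$ and $Z^{G,\theta}_\beta$ are expansions of meromorphic functions on $\mathbb H\times\C^3$, and
\begin{equation}\label{eq:duality}
Z^H_\beta\Big(-\frac1{2\tau},\frac a\tau,\frac b\tau,\frac\mu\tau\Big)
=e\Big(\frac{\iota_\beta(a,b,\mu)}{\tau}\Big)\,Z^{G,\theta}_\beta(\tau,a,b,\mu).
\end{equation}
\end{thm}

Duan, Lee, Nahmgoong and Wang \cite{DLNW} conjectured that the $Z_\beta^H$ are Jacobi forms for $\Gamma_0(2)$, and gave evidence in low degree. This follows from the duality (see section \ref{sec:proof}).

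\begin{corol}\label{cor:jacobi}
The functions $Z^H_\beta$ and $Z^{G,\theta}_\beta$ are meromorphic Jacobi forms of weight $0$ for $\Gamma_0(2)$, of index $\iota_\beta/2$ and $\iota_\beta$ respectively.
\end{corol}

\subsection{Strategy of the proofs}
We follow Nakajima and Yoshioka \cite{NY} in computing the partition function of the blown-up plane in two ways. This gives bilinear equations for the Coulomb coefficients (Theorem \ref{thm:blowup}). For framed sheaves, that is, in type $\mathsf A$, the corresponding formula is a theorem of Kuhn, Leigh and Tanaka \cite{KLT}. For other untwisted groups, such equations were proposed by Gu, Haghighat, Klemm, Sun and Wang \cite{GHKSW} and in \cite{DLNW}. Our partial compactifications are singular, so in place of a computation of tangent spaces we prove a factorization of formal neighbourhoods. This works in the presence of $\theta$ as well.

The coefficients of these equations are theta series of lattices, and Poisson summation turns the equations of $H$ into those of $(G,\theta)$. However, a formal $\fq$-series has no modular transform, so we must first show that the solutions are meromorphic. For each $\beta$ there are two equations. Either elimination gives $Z_\beta$ in terms of lower coefficients, or the equations say that a multiple of $Z_\beta$ is invariant, modulo elliptic functions, under $\SL_2(\Z)$ acting on $(a,b)$. We show that a formal series with this property is itself elliptic (Proposition \ref{prop:alg}).

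Finally, a meromorphic solution is determined by its restriction to $\mu+b=0$. There, both partition functions reduce to the Weyl denominator of $\Phi_\theta$.

\subsection{Physical interpretation and scope}
In physics, $Z^H_\beta$ is the elliptic genus of the strings of charge $\beta$ in a twisted six-dimensional $(2,0)$ theory on a torus, and \eqref{eq:duality} exchanges the two circles of the torus \cite{Tac,DLNW}. For classical groups, instanton partition functions are often computed by ADHM contour integrals \cite{HKK}. We use the geometric definition throughout, and we do not prove a comparison with those integrals.

Tachikawa's list has three further entries: $\mathsf F_4$, $\mathsf G_2$, and $\mathsf C_r$ with non-trivial discrete theta angle. We do not treat them. Their twisted partners have a single topological sector fixed by $\theta$ on the blow-up, and our argument needs two.

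\subsection{Contents of the paper}
Section \ref{sec:chi} reviews equivariant $\chi_y$-genera. In section \ref{sec:Z} we construct the partition functions, and in section \ref{sec:blowup} we prove the blow-up equations. Section \ref{sec:series} shows how to pass from formal to meromorphic solutions. Section \ref{sec:duality} proves the duality and works out the case of simple roots.

\section{Review of equivariant \texorpdfstring{$\chi_y$}{chi-y}-genera}\label{sec:chi}

\subsection{Definition and properties}
Let $\T$ be a diagonalizable group with at most two components, and let $\T'$ be a component which generates it. Our $\T$-schemes are quasi-projective over $\C$, with linearized action.

Let $U\to X$ be an equivariant map, with $U$ smooth and $X^\T$ projective. Choose a smooth $\T$-variety $\bar U$, projective over $X$, in which $U$ is the complement of a simple normal crossing divisor $D$. The direct image in $K_0^\T(X)[y]$ of $\sum_p(-y)^p\Omega^p_{\bar U}(\log D)(-D)$ is the \emph{equivariant motivic Chern class}. It is independent of $\bar U$, and it is additive for invariant stratifications of $U$, so that it is also defined for singular $U$. See \cite{BSY}, and \cite[Section 2]{FRW}, \cite[Section 4]{AMSS} for the equivariant case. Its Euler characteristic is
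\begin{equation}\label{eq:loc}
\chi(U,X)=\sum_{F\in\pi_0(\bar U^\T)}\chi\bigg(F,\frac{\sum_p(-y)^p\,\Omega^p_{\bar U}(\log D)(-D)|_F}{\sum_p(-1)^p\wedge^pN_F^*}\bigg),
\end{equation}
which we regard as an element of $\C(\T')[y]$. It has the following properties.
\begin{enumerate}
\item[(a)] It is additive in $U$, multiplicative in products, and unchanged if $U\to X$ is composed with a projective equivariant map.
\item[(b)] It vanishes if $U$ is a disjoint union of two pieces exchanged by $\T'$.
\item[(c)] Its polar divisors are cosets of subtori, and it is regular at every $g\in\T'$ for which $X^g$ is projective.
\item[(d)] It has a finite limit along a general translate of any one-parameter subgroup.
\item[(e)] If $X$ is a point, it is constant on $\T'$.
\end{enumerate}
For (b), choose $\bar U$ without fixed points. Property (c) follows from \eqref{eq:loc} and Thomason's localization theorem \cite{Tho} at $g$. For (d), additivity reduces us to $D=\emptyset$. By Riemann--Roch, each term of \eqref{eq:loc} then depends on $\T'$ only through factors $(1-ywe^x)/(1-we^x)$, with $w$ a character and $x$ a Chern root, and these have limits as $w\to0,\infty$. Finally, (e) follows from (c) and (d).

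\subsection{Formal invariance}
Suppose that $U\subset X$ is smooth and is the complement of the zero locus of an invariant ideal $\cI$. By Temkin \cite{Tem1,Tem2}, reduced noetherian quasi-excellent $\mathbb Q$-schemes admit desingularizations, and ideals on regular ones admit principalizations, by sequences of blow-ups which commute with all regular morphisms. Applying these to the closure of $U$ and to $\cI$ gives a canonical, hence equivariant, choice of $\bar U$. If $Y\subset X$ is closed and invariant, and $Y^\T$ is open in $X^\T$, let $\chi_Y$ be the part of \eqref{eq:loc} coming from components over $Y$.

\begin{lemma}\label{lem:formal}
The function $\chi_Y$ depends only on the formal completion of $X$ along $Y$, together with its $\T$-action and the ideal $\cI$.
\end{lemma}

\begin{proof}
For an affine chart $\Spec A$ of $X$, the completion $\hat A$ along $Y$ is excellent and $A\to\hat A$ is regular. The closure of $U$ is defined by the $\cI$-power torsion, so its formation commutes with this base change. The same is then true of $\bar U$ and $D$. An isomorphism of completions therefore lifts to the completions of $(\bar U,D)$ along the preimages of $Y$. The lift is unique, so it is equivariant. It identifies the fixed components and the vector bundles on them which appear in \eqref{eq:loc}.
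\end{proof}

\section{Instanton partition functions}\label{sec:Z}

In sections \ref{sec:Z} to \ref{sec:series}, the notation $(G,\theta)$ stands for any of the four pairs in Table \ref{tab}, so $\theta$ may be the identity.

\subsection{Folding}
Fix a pinning of $G$ preserved by $\theta$, with maximal torus $T$. Let $\fg$ be the Lie algebra and $\fn$ the sum of the positive root spaces. The orbit sums of roots form the cofolded root system $\Phi_\theta$. Its root lattice is $\bQ=X^*(T)^\theta$, and its weight lattice $\bP$ consists of the $\theta$-fixed weights \cite[Section 4.1]{Gal}. The index $[\bP:\bQ]$ is $2$, and $\rho$ is also the half-sum of the positive roots of $G$. Since $\theta$ acts trivially on the root spaces that it preserves,
\begin{equation}\label{eq:weyl}
\det(1-t\theta\mid\fn)=\prod_{\beta\in\Phi_\theta^+}(1-v^\beta)=\sum_{w\in W(\Phi_\theta)}\det(w)\,v^{\rho-w\rho}=:\sum_{\beta\in\bQ_+}d_\beta v^\beta .
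\end{equation}

Let $\Lambda=X_*(T)^\theta$, and let $\Lambda_0$ be its intersection with the coroot lattice. Let $\nu(n)=\frac1{4h}\sum_\alpha\langle\alpha,n\rangle^2$, where $\alpha$ runs over the roots of $G$. This is the invariant quadratic form with value $1$ on the shortest coroots of $G$. We use $(-,-)$ to regard $\Lambda$ as a lattice in $\bQ\otimes\R$, and denote dual lattices by a star. Then $\tau\nu(n)=\sigma(n,n)/2$, where
\begin{equation}\label{eq:lattices}
(\Lambda,\Lambda_0,\sigma)=
\begin{cases}(\bP,\ \bQ,\ \tau)&\text{if }\theta\neq\id,\\ (\bQ^*,\ \bP^*,\ 2\tau)&\text{if }\theta=\id.\end{cases}
\end{equation}
For each of the two classes $c\in\Lambda/\Lambda_0=\{0,1\}$ and $z\in\bQ\otimes\C$, put
\[
\Theta_c(z)=\sum_{n\in c}e\big(\tfrac12\sigma(n,n)+(z,n)\big).
\]

We take $\T=(\C^*)^2\times T^\theta\times\langle\theta\rangle$. Here $T^\theta$ is a torus, and its centralizer in $G$ is $T$. The component $\T'$ consists of the elements $(q_1,q_2,t\theta)$, where $q_i$ is the eigenvalue on the coordinate function $z_i$ of $\A^2$.

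\subsection{Construction}\label{sec:constr}
Let $\pi:\hP\to\PP$ be the blow-up of the origin, with exceptional curve $C$, and let $S$ be $\PP$ or $\hP$. Let $\cM(S)$ be the fine moduli space of torsion-free sheaves $E$ with $c_1=0$, locally free near $\ell$, with a framing $E|_\ell\cong\fg\otimes\cO_\ell$. We grade it by $k=c_2(E)/2h$. All finiteness statements refer to a fixed $k$.

By \cite[Sections 2 and 3]{NY}, there is a projective morphism from $\cM(S)$ to the affine ADHM quotient $\cM_0$, equivariant for $\GL_2\times\GL(\fg)$. The scalars of $\GL_2$ contract $\cM_0$ to a point. The points of $\cM_0$ are pairs formed by a framed vector bundle on $\PP$ and an effective zero-cycle on $\A^2$. A bundle $E$ on $\hP$ is sent to $(\pi_*E)^{\vee\vee}$ and a multiple of the origin. The multiplicity is the total length of $(\pi_*E)^{\vee\vee}/\pi_*E$ and $R^1\pi_*E$.

The normal bundle of $\ell$ is ample. Hence a section of a framed vector bundle, on an open set containing $\ell$, is determined by its restriction to $\ell$. This also holds in families, and we refer to it as \emph{rigidity}.

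Let $K$ be the Killing form. We define $\cB(S)\subset\cM(S)$ as the subfunctor where $K(x,x')$ and $K([x,x'],x'')$ extend from $\ell$ to maps $E^{\otimes2}\to\cO$ and $E^{\otimes3}\to\cO$. This is a framed version of the Lie algebra sheaves of G\'omez and Sols \cite{GS}. It is a closed subscheme. Indeed, maps $E^{\otimes j}\to\cO$ are represented by a linear scheme over $\cM(S)$ \cite[7.7.8]{EGA}, and restriction to $\ell$ is linear and fibrewise injective, hence a closed immersion.

Where $E$ is locally free, the two forms make it a bundle of Lie algebras with fibre $\fg$. The first form is non-degenerate because $c_1=0$, and the identities saying that it is the Killing form of a Lie bracket hold by rigidity. Conversely, such a structure given outside a subset finite over the base determines the two forms everywhere, by Hartogs' theorem. The locally free locus $\Bun(S)\subset\cB(S)$ is thus the moduli space of framed $G$-bundles. It is smooth of dimension $2hk$, since $H^0$ and $H^2$ of $E(-\ell)$ vanish.

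The locus where the universal sheaf is not locally free is defined by a Fitting ideal, and is finite over $\cB(S)$. We let $\cI$ be the zeroth Fitting ideal of the direct image of its structure sheaf. This ideal defines the complement of $\Bun(S)$, and its formation commutes with base change.

We now describe the fixed points. Let $p_1,p_2\in C$ be the origins of the charts $U_1$ and $U_2$ with coordinates $(z_1,z_2/z_1)$ and $(z_1/z_2,z_2)$. For $n\in X_*(T)$, with weight spaces $\fg_m\subset\fg$, put
\[
E_n=\bigoplus_m\fg_m\otimes\cO(-mC).
\]
This bundle has instanton number $\nu(n)$. Let $Y_n\subset\cB(\hP)$ be the set of subsheaves of $E_n$ with quotient supported in $\{p_1,p_2\}$. Let $Y\subset\cB(\PP)$ be the set of subsheaves of $\fg\otimes\cO$ with quotient supported at the origin. By rigidity, the corresponding projective Quot schemes embed in $\cM(S)$.

If a framed $G$-bundle is fixed by a subtorus of $T$ with centralizer $T$, then it reduces to $T$. It is therefore trivial when $S=\PP$, and is one of the $E_n$ when $S=\hP$. Applying this to double duals gives
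\begin{equation}\label{eq:fixed}
\cB(\PP)^\T\subset Y,\qquad \cB(\hP)^\T\subset\bigsqcup_{n\in\Lambda}Y_n .
\end{equation}

\subsection{Coulomb expansion}
We put
\[
Z^\inst=\sum_{k\in\Z_{\geq0}}\fq^ky^{-hk}\chi_k,\qquad\chi_k=\chi(\Bun^k(\PP),\cB(\PP))=\chi(\Bun^k(\PP),\cM_0).
\]
Computed on the cone $\cM_0$, the function $\chi_k$ is a graded character of $\GL_2\times\mathrm{Aut}(\fg)$. It is thus symmetric in $q_1,q_2$ and invariant under conjugation by $T$. In particular, it depends on $t$ only through $T/(1-\theta)T$, whose characters are the $v^\beta$ with $\beta\in\bQ$.

\begin{lemma}
The function $\chi_k$ is a power series in the $v^\beta$, for $\beta\in\bQ_+$, with coefficients in $\C(q_1,q_2)[y]$. If $k>0$, it is divisible by $1-yq_2$.
\end{lemma}

\begin{proof}
A polar divisor is a coset of a subtorus $\mathbb S$, the kernel of a character $v^\gamma q_1^iq_2^j$. Suppose that $\gamma$ is non-zero and not proportional to an element of $\Phi_\theta$. Then $\mathbb S$ surjects onto $(\C^*)^2$, and the identity component of $\mathbb S\cap T^\theta$ has centralizer $T$. Hence $\cB(\PP)^{\mathbb S}\subset Y$, which contradicts (c). So, up to a monomial and a function of $q_1,q_2$, the denominator of $\chi_k$ divides a product of binomials $1-q_1^iq_2^jv^\gamma$ with $0\neq\gamma\in\bQ_+$. This gives a Laurent expansion in the simple roots, with exponents bounded below. Property (d), applied to all regular dominant cocharacters, excludes negative exponents.

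If $k>0$, the traces of the two ADHM endomorphisms define a centre of mass $\cM_0\to\A^2$ which commutes with translations. It splits off a factor $\A^2$ from both $\cM_0$ and $\Bun^k(\PP)$, and $\chi(\A^2,\A^2)=\prod_i(1-yq_i)/(1-q_i)$.
\end{proof}

\begin{defn}
Put
\[
\mathsf m(q_1,q_2,y)=\frac{(1-y)(1-yq_1q_2)}{y(1-q_1)(1-q_2)},\qquad
Z^\pert=\exp\sum_{j\geq1}\frac1j\,\mathsf m(q_1^j,q_2^j,y^j)\tr\big((t\theta)^j\mid\fn\big).
\]
The \emph{partition function} of $(G,\theta)$ is
\[
Z=Z^\pert\,\frac{Z^\inst}{Z^\inst|_{v=0}}=\sum_{\beta\in\bQ_+}Z_\beta v^\beta,\qquad Z_\beta\in\C(q_1,q_2)[y^{\pm1}][[\fq]].
\]
\end{defn}

At $yq_2=1$ we have $\mathsf m=-1$ and $Z^\inst=1$. Omitting $\tau$ and $\mu$ from the notation, we obtain from \eqref{eq:weyl}
\begin{equation}\label{eq:boundary}
Z_\beta(a,b)=Z_\beta(b,a),\qquad Z_\beta|_{\mu+b=0}=d_\beta .
\end{equation}

\begin{rmk}
Replacing $\Bun^k$ by the whole Uhlenbeck space $\bigsqcup_j\Bun^{k-j}\times\mathrm{Sym}^j\A^2$ multiplies $Z^\inst$ by a series independent of $v$. It does not change $Z$.
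\end{rmk}

\section{Blow-up equations}\label{sec:blowup}

For $c\in\Lambda/\Lambda_0\subset\pi_1(G)$, let $\Bun_c(\hP)$ be the locus of bundles whose restriction to $C$ has topological type $c$. We compute in two ways the series
\[
\hat Z_c=\sum_k\fq^ky^{-hk}\chi(\Bun^k_c(\hP),\cB(\hP))=\sum_k\fq^ky^{-hk}\chi(\Bun^k_c(\hP),\cM_0).
\]

\subsection{Blowing down}

\begin{prop}\label{prop:down}
The ratio $\hat Z_c/Z^\inst$ depends only on $\fq$ and $y$.
\end{prop}

\begin{proof}
We first trivialize the universal bundle on $\PP$ near the origin, over suitable strata of $\Bun(\PP)$. Let $\ell'$ be the line $z_2=0$. By Grothendieck's theorem and the Bruhat decomposition, the Harder--Narasimhan filtration of $E|_{\ell'}$ induces at $\ell\cap\ell'$ the filtration $u(\fg_{\geq m})$ of $\fg$, for a unique $n\in X_*(T)$ and a unique $u$ in the product of the root groups with $\alpha>0$ and $\langle\alpha,n\rangle<0$. We stratify by $n$. By (b), the strata with $\theta n\neq n$, and their preimages, contribute to neither series.

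Suppose that $\theta n=n$, and refine the stratum into smooth affine invariant pieces $B$. The graded pieces of the filtration are twists of trivial bundles on $\ell'$. Thus $u$ identifies the associated graded Lie algebra bundle with $\bigoplus_m\fg_m\otimes\cO_{\ell'}(m)$, equivariantly, where $\cO_{\ell'}(1)$ is linearized to have trivial fibre at infinity. At the origin we obtain an equivariant trivialization of the associated graded, with $\T$ acting on $\fg$ by $t\,n(q_1)^{\pm1}\theta$.

This lifts to an equivariant trivialization of the Lie algebra bundle at the origin, and then on its formal neighbourhood. Indeed, the successive lifts form torsors under vector bundles on the affine variety $B$, and $\T$ is linearly reductive.

Let $N_c\subset\Bun_c(\hP)$ be the locus of bundles which are trivial outside $C$. By formal gluing along $C$, our trivialization identifies the bundles in $\Bun_c(\hP)$ lying over $B$ with $B\times N_c$. This is an equivariant piecewise isomorphism over $B$, with the action on $N_c$ twisted by an automorphism of $\T$ preserving $\T'$. Instanton numbers add, since the multiplicity of the origin in section \ref{sec:constr} is local. By (a) and (e),
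\[
\hat Z_c=Z^\inst\sum_k\fq^ky^{-hk}\chi(N_c^k,\mathrm{pt}),
\]
and the last sum is constant on $\T'$.
\end{proof}

\subsection{Factorization near the fixed points}
Fix $n\in\Lambda$ and put $L_n=H^1(\hP,E_n(-\ell))$. On $U_i\cong\A^2$ the Lie algebra bundle $E_n$ is trivial, and $\T$ acts through the automorphism $\phi_i^n$ given on $\T'$ by
\[
\phi^n_1(q_1,q_2,t\theta)=(q_1,\ q_2/q_1,\ t\,n(q_1)\theta),\qquad
\phi^n_2(q_1,q_2,t\theta)=(q_1/q_2,\ q_2,\ t\,n(q_2)\theta).
\]

\begin{prop}\label{prop:factor}
The completion of $\cB(\hP)$ along $Y_n$ is equivariantly isomorphic to the completion of $\cB(\PP)\times\cB(\PP)\times L_n$ along $Y\times Y\times\{0\}$, where $\T$ acts on the first two factors through $\phi_1^n$ and $\phi_2^n$. The ideal $\cI$ corresponds to the product of the two ideals $\cI$, and $k=k_1+k_2+\nu(n)$.
\end{prop}

\begin{proof}
Let $A$ be a $\C$-algebra of finite type with nilradical $I$, and put $S^\circ=\hP\setminus\{p_1,p_2\}$. By section \ref{sec:constr}, an $A$-point of the first completion consists of:
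\begin{enumerate}
\item a framed Lie algebra bundle on $S^\circ\times\Spec A$ which reduces to $E_n$ modulo $I$;
\item for $i=1,2$, an extension of the underlying sheaf from $U_i\setminus p_i$ to $U_i$, flat over $A$ and with torsion-free fibres.
\end{enumerate}
The completion of $\cB(\PP)$ along $Y$ has the same description, with one point removed. We call the objects in (1) \emph{deformations}, and we put them in normal form.

If $\mathfrak l=\mathfrak l_1\oplus\dots\oplus\mathfrak l_s$ is a vector space decomposition of a Lie algebra, then every element of $\exp(I\otimes\mathfrak l)$ is uniquely a product $\exp(\xi_1)\cdots\exp(\xi_s)$ with $\xi_j\in I\otimes\mathfrak l_j$. This follows by induction on powers of $I$. We apply it to $\T$-stable decompositions by monomials. Consider the affine charts
\[
W_1=\Spec\C[1/z_1,z_2/z_1],\quad W_2=\Spec\C[1/z_2,z_1/z_2],\quad W_0=\Spec\C[z_1,(z_2/z_1)^{\pm1}].
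\]
The first two cover $\PP\setminus0$, and the three cover $S^\circ$. Deformations are trivial on each chart, compatibly with the framing.

The functions on $W_1\cap W_2$ vanishing on $\ell$ are spanned by the $z_1^iz_2^j$ with $i+j<0$. Such a monomial extends to $W_1$, or extends to $W_2$, or has $i,j<0$, and these cases are exclusive. So a deformation on $\PP\setminus0$ has unique trivializations on $W_1$ and $W_2$ for which the transition function is $\exp\xi$, with
\[
\xi\in I\otimes V,\qquad V=\fg\otimes(z_1z_2)^{-1}\C[z_1^{-1},z_2^{-1}].
\]
A deformation on $S^\circ$ has, in addition, a unique trivialization on $W_0$ for which the transition function to $W_1$ is the exponential of a combination of monomial sections of $E_n$ with a pole along $C$. Deformations on $S^\circ$ are therefore parametrized by $I\otimes\hat V$ for a $\T$-module $\hat V$. Taking dual numbers shows that $\hat V=H^1(S^\circ,E_n(-\ell))$.

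Now $U_i\setminus p_i$ is covered by $W_0$ and $W_i\setminus\ell$, the complements of the two coordinate axes of $U_i$. We factor the transition function between our trivializations as $\exp(\xi')\exp(\xi_i)\exp(\xi'')$. Here $\xi'$ is regular on the first chart, $\xi''$ involves only monomials regular on the second chart and not on the first, and $\xi_i\in I\otimes V$ in the coordinates of $U_i$. This identifies our deformation on $U_i\setminus p_i$, canonically, with the restriction to $\A^2\setminus0$ of the deformation on $\PP\setminus0$ with parameter $\xi_i$.

Since $H^2(\hP,E_n(-\ell))=0$, local cohomology gives an exact sequence
\[
0\longrightarrow L_n\longrightarrow\hat V\longrightarrow V\oplus V\longrightarrow0 .
\]
Choose an equivariant retraction $\lambda:\hat V\to L_n$. The map
\[
I\otimes\hat V\longrightarrow I\otimes(V\oplus V\oplus L_n),\qquad\hat\xi\longmapsto(\xi_1,\xi_2,\lambda\hat\xi)
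\]
has invertible linear part. If two arguments agree modulo $I^j$, the difference of their images is given by this linear part modulo $I^{j+1}$. Hence the map is bijective.

The data (2) are local on $U_i$, so the canonical identifications transport them. We obtain a bijection of $A$-points which is functorial and equivariant. The remaining assertions hold because the singular locus of the sheaf is the disjoint union of its parts at $p_1$ and $p_2$.
\end{proof}

\subsection{The equations}
By \eqref{eq:fixed}, Lemma \ref{lem:formal} and Proposition \ref{prop:factor},
\begin{equation}\label{eq:up}
\hat Z_c=\sum_{n\in c}\fq^{\nu(n)}y^{-h\nu(n)}\chi(L_n,L_n)\,(Z^\inst\circ\phi_1^n)(Z^\inst\circ\phi_2^n).
\end{equation}
At $g\in\T'$ we have $\chi(L_n,L_n)=\det(1-yg\mid L_n^*)/\det(1-g\mid L_n^*)$. By localization, $H^1(\hP,\cO(-mC-\ell))$ has character
\[
l_m(q_1,q_2)=\frac1{(1-q_1)(1-q_2)}-\frac{q_1^m}{(1-q_1)(1-q_2/q_1)}-\frac{q_2^m}{(1-q_1/q_2)(1-q_2)},
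\]
and its dimension is $m(m+1)/2$. Write $L_n=L^+\oplus L^-$ according to the sign of the roots, so that $\dim L^+=h\nu(n)+(\rho,n)$. Then
\[
y^{-h\nu(n)}\chi(L_n,L_n)=y^{(\rho,n)}\exp\sum_{j\geq1}\frac1j\Big((1-y^{-j})\tr(g^j\mid L^+)+(1-y^j)\tr(g^j\mid(L^-)^*)\Big).
\]
The Killing form identifies the dual of the sum of the negative root spaces with $\fn$, compatibly with $\theta$. Moreover,
\[
(1-y^{-1})\,l_m(q_1,q_2)+(1-y)\,l_{-m}(q_1^{-1},q_2^{-1})=q_1^m\,\mathsf m(q_1,\tfrac{q_2}{q_1},y)+q_2^m\,\mathsf m(\tfrac{q_1}{q_2},q_2,y)-\mathsf m(q_1,q_2,y).
\]
The exponential above is therefore $(Z^\pert\circ\phi_1^n)(Z^\pert\circ\phi_2^n)/Z^\pert$.

Comparing \eqref{eq:up} with Proposition \ref{prop:down}, we see that
\[
Z^{-1}\sum_{n\in c}\fq^{\nu(n)}y^{(\rho,n)}(Z\circ\phi_1^n)(Z\circ\phi_2^n)
\]
is independent of $v$. Its value at $v=0$ is $\Theta_c(\mu\rho)$. Taking coefficients, we have proved the following.

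\begin{thm}\label{thm:blowup}
For $c\in\Lambda/\Lambda_0$ and $\beta\in\bQ_+$,
\begin{equation}\label{eq:blowup}
\sum_{\beta'+\beta''=\beta}\Theta_c(\mu\rho+a\beta'+b\beta'')\,Z_{\beta'}(a,b-a)\,Z_{\beta''}(a-b,b)=\Theta_c(\mu\rho)\,Z_\beta(a,b).
\end{equation}
\end{thm}

\section{From formal series to meromorphic functions}\label{sec:series}

\subsection{Fields of series}\label{sec:fields}
Put $\fp=e(\tau/4)$, $u_1=e(a/2)$, $u_2=e(b/2)$ and $\kappa=\C(y^{1/2})$. The series in \eqref{eq:blowup} lie in
\[
\cF=\kappa(u_1,u_2)((\fp)),\qquad\text{which contains }\ \Bbbk=\kappa((\fp)).
\]
Let $\cR\subset\cF$ be the ring of series $\sum f_m\fp^m$ which converge locally uniformly on $\mathbb H\times\C^3$ and in which $f_m$ is a Laurent polynomial in $y^{1/2},u_1,u_2$, of degree $o(m)$ in $u_1^{\pm1},u_2^{\pm1}$. It contains our theta series. Its fraction field $\cK$ is both a subfield of $\cF$ and a field of meromorphic functions. The first assertion of Theorem \ref{thm:main} means that $Z_\beta\in\cK$.

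Let $\Bbbk_0$ be the fraction field of $\cR\cap\Bbbk$. Extracting coefficients of monomials in $u_1,u_2$ maps $\cR$ to $\Bbbk_0$. It follows that $\cK$ and $\Bbbk$ are linearly disjoint over $\Bbbk_0$.

Restriction to $\mu+b=0$ is the substitution $u_2=y^{-1/2}$. An element of $\cR$ with zero restriction is divisible in $\cR$ by $1-y^{1/2}u_2$. By cancelling this factor from numerator and denominator, we see that if $Z_\beta\in\cK$, then \eqref{eq:boundary} also holds for the meromorphic function $Z_\beta$.

Let $\iota$ be a quadratic form in $(a,b,\mu)$. We say that $f\in\cK$ \emph{has index} $\iota$ if $e(\iota/\sigma)f$ is invariant under translating $(a,b)$ by $M\tau\Z^2$, for some integer $M\geq1$. The coefficient of $\mu^2$ plays no role here. Elements of index $0$ are called \emph{elliptic}. If $z$ is a rational linear function of $(a,b,\mu)$, completing the square shows that $\Theta_c(z)$ has index $(z,z)/2$.

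\subsection{An algebraicity criterion}
The group $\SL_2(\Z)$ acts on $(a,b)$, hence on $\cF$ and $\cK$. It is generated by $\gamma_1(a,b)=(a,b-a)$ and $\gamma_2(a,b)=(a-b,b)$.

\begin{prop}\label{prop:alg}
Let $f=\sum f_m\fp^m\in\cF$. Suppose that $f\circ\gamma_i-f$ is an elliptic element of $\cK$ for $i=1,2$. Then $f\in\cK+\Bbbk$.
\end{prop}

\begin{proof}
All the differences $f\circ\gamma'-f$, for $\gamma'\in\SL_2(\Z)$, are elliptic, with a common period $\omega=2M\tau$. Fix $\gamma\in\SL_2(\Z)$ of trace greater than $2$, and write $f\circ\gamma-f=\sum g_m\fp^m$.

\emph{Step 1: a denominator.} No irreducible curve in $\mathbb G_{\mathrm m,\kappa}^2$ is periodic under $\gamma$, since no power of $\gamma$ preserves its Newton polygon up to translation. Suppose that the poles of $f_m$ in an orbit $\{\gamma^jD\}$ have extreme indices $j_0\leq j_1$. Then $\gamma^{j_0-1}D$ and $\gamma^{j_1}D$ are poles of $g_m$. The poles of all the $g_m$ lie in one finite set of curves, namely the zeros of the leading coefficient of a denominator. Hence the poles of all the $f_m$ lie in one finite set $\Sigma$.

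Choose $j$ such that $\Sigma$ and $\gamma^{-j}\Sigma$ have no curve in common, and write $f\circ\gamma^j-f=N/\Delta$ with $N,\Delta\in\cR$. The identity $\Delta f=\Delta\cdot(f\circ\gamma^j)-N$ shows that the coefficients of $\Delta f$ are Laurent polynomials in $u_1,u_2$.

\emph{Step 2: growth.} For $x\in\R^2$, let $\ord_x$ be the monomial valuation of $\kappa(u_1,u_2)$ with $\ord_xu_i=x_i$. If $x$ is an eigenvector of $\gamma$, then $\ord_x(f_m\circ\gamma)=\lambda\ord_xf_m$ with $0<\lambda\neq1$. So either $\ord_xf_m=0$, or the two terms of $g_m$ have different valuations, or $f_m=0$. In every case
\[
\ord_xf_m\geq\min(0,\ord_xg_m).
\]
The series whose $m$-th coefficient has $\ord_x\geq-C_0(1+|m|)$, for some constant $C_0$, form a field containing $\cR$. It contains $f\circ\gamma-f$, hence $f$, hence $\Delta f$.

Say that a series $\sum X_m\fp^m$ with Laurent polynomial coefficients \emph{converges at $x$} if $m+\ord_xX_m\to\infty$. The set of such $x$ is convex, and it is all of $\R^2$ for elements of $\cR$. We have shown that $\Delta f$ converges at small positive and negative multiples of both eigenvectors. It therefore converges on a neighbourhood $\Omega$ of $0$.

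\emph{Step 3: continuation.} For each $\gamma'\in\SL_2(\Z)$ we have $f-f\circ\gamma'\in\cK$. So some non-zero $\cR$-multiple of $f$ converges on $\gamma'^{-1}\Omega$. By taking products, the same holds on any finite union of these sets, and hence on its convex hull. These hulls exhaust $\R^2$. Thus $f$ is the restriction to $|u_1|=|u_2|=1$ of a meromorphic function on the rigid analytic torus $(\mathbb G_{\mathrm m}^{\mathrm{an}})^2$ over $\Bbbk$. Restriction embeds the field of all such functions in $\cF$.

\emph{Step 4: periodicity.} Translation by $\omega$ multiplies $u_i$ by $\fq^M$, so we can now form
\[
D_1=f(a+\omega,b)-f(a,b),\qquad D_2=f(a,b+\omega)-f(a,b).
\]
Translating $b$ in the elliptic function $f\circ\gamma_1-f$ gives $D_2\circ\gamma_1=D_2$. A rational function invariant under $u_2\mapsto u_2/u_1$ does not depend on $u_2$, so $D_2=D_2(a)$. Likewise $D_1=D_1(b)$. Translating both $a$ and $b$ in the same function gives
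\[
D_1(b-a)=D_1(b)+D_2(a+\omega).
\]
Hence $u_2\partial_{u_2}D_1$ is constant. Since the coefficients of $D_1$ are rational, this constant is zero. So $D_1$ is constant and $D_2=0$. By symmetry, $D_1=0$.

\emph{Step 5: descent.} Let $\sE=\mathbb G_{\mathrm m}^{\mathrm{an}}/\fq^{M\Z}$ be the Tate curve. By rigid GAGA \cite{FvdP}, meromorphic functions on $\sE^2$ are rational, so $f\in\Bbbk(\sE^2)$. The Weierstrass model of $\sE$ is defined over $\Bbbk_0$, and its coordinates are ratios of elements of $\cR$. By linear disjointness, $\cK\cap\Bbbk(\sE^2)=\Bbbk_0(\sE^2)$.

No irreducible curve on $\sE^2$ is periodic under $\gamma$. Indeed, its degrees on the homomorphisms $(m_1,m_2):\sE\to\sE^2$ define a non-zero semidefinite quadratic form on $\Z^2$, and no non-trivial power of $\gamma$ preserves such a form. So, for large $j$, the polar divisor of $f$ is bounded by that of $f\circ\gamma^j-f$, which is defined over $\Bbbk_0$. We can therefore write
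\[
f=f^{(0)}+\sum_{i\geq1}c_if^{(i)},\qquad f^{(i)}\in\Bbbk_0(\sE^2),
\]
with finitely many $1,c_1,c_2,\ldots\in\Bbbk$ linearly independent over $\Bbbk_0$. Since $f\circ\gamma-f\in\cK$, each $f^{(i)}$ with $i\geq1$ is $\gamma$-invariant. It then has no poles, so it is constant.
\end{proof}

\subsection{The linear equations}
Fix $0\neq\beta\in\bQ_+$, and put
\[
\bt(x)=\big(\Theta_0(\mu\rho+x\beta),\ \Theta_1(\mu\rho+x\beta)\big),\qquad[x,x']=\det(\bt(x),\bt(x')),\qquad\delta(x)=[x/2,-x/2].
\]
The terms of \eqref{eq:blowup} which involve $Z_\beta$ form the vector $\mathbf B(Z_\beta)$, where
\[
\mathbf B(F)=\bt(a)F(a,b-a)+\bt(b)F(a-b,b)-\bt(0)F(a,b).
\]

The function $\delta$ is not zero. Indeed, the leading coefficient of $\Theta_0$ is $1$, and that of $\Theta_1$ is $\sum e((\mu\rho+x\beta,n))$, summed over the shortest vectors of the non-trivial class. This sum is not even in $x$: its coefficient of $\mu x$ is proportional to $\sum(\rho,n)(\beta,n)$, which by Weyl invariance is a positive multiple of $(\rho,\beta)>0$. The same argument gives $[0,x]\neq0$.

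\begin{lemma}\label{lem:unique}
Let $F$ be a meromorphic function on $\mathbb H\times\C^3$ with $\mathbf B(F)=0$. If $F$ vanishes along $\mu+b=0$, then $F=0$.
\end{lemma}

\begin{proof}
Taking the determinant with $\bt(b)$ gives $[0,b]F(a,b)=[a,b]F(a,b-a)$. For $m\geq1$, the function $[0,b]$ does not vanish along $\mu+b=ma$. By induction, $F$ vanishes along all these hypersurfaces. They have points in common, whereas the divisor of a non-zero meromorphic function is locally finite.
\end{proof}

\begin{prop}\label{prop:mero}
If the entries of $\mathbf R=\mathbf B(Z_\beta)$ lie in $\cK$ and have index $\iota_\beta$, then $Z_\beta\in\cK$.
\end{prop}

\begin{proof}
Write $F=Z_\beta$, and let $\equiv$ denote congruence modulo the subspace $\cK\subset\cF$. Taking determinants with $\bt(b)$ and with $\bt(0)$, and changing variables, we get
\[
[-b,a]F(-b,a+b)\equiv[0,a]F(-b,a),\qquad[0,a]F(a,b)+[0,a+b]F(-b,a+b)\equiv0 .
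\]
Since $F$ is symmetric, these give $[0,a+b]F(a,-b)\equiv[a,-b]F(a,b)$. Combining this with the same relation for $-b$, we find that $F\in\cK$ unless
\begin{equation}\label{eq:degenerate}
[a,b]\,[a,-b]=[0,a+b]\,[0,a-b].
\end{equation}

Assume \eqref{eq:degenerate}, and fix a general $(\tau,\mu)$. The zero divisor of $[a,b]$ then consists of lines on which $a+b$ or $a-b$ is constant. So $(\partial_a^2-\partial_b^2)\log[a,b]$ is entire. It is periodic for a full lattice, and it changes sign when $a$ and $b$ are exchanged, so it is zero. Thus $[a,b]$ is the product of a function of $a-b$ and a function of $a+b$. Specializing, we obtain
\[
[a,b]=\frac{\delta(a-b)\,[a+b,0]}{\delta(a+b)}.
\]
Since $\delta$ is odd, it follows that
\[
F_0(a,b)=\frac{[a+b,0]}{\delta(a)\delta(b)\delta(a+b)}\in\cK
\]
satisfies $[a,b]\,F_0\circ\gamma_1=[0,b]F_0$ and $[a,b]\,F_0\circ\gamma_2=[a,0]F_0$. That is, $\mathbf B(F_0)=0$.

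The function $\delta(x)$ has index $\frac14(\beta,\beta)x^2$, and $[x,0]$ has index $\frac12(\beta,\beta)x^2+(\rho,\beta)\mu x$. So $F_0$ has index $\iota_\beta$. For $f=F/F_0$, the differences
\[
f\circ\gamma_1-f=\frac{\det(\mathbf R,\bt(b))}{[0,b]F_0},\qquad f\circ\gamma_2-f=\frac{\det(\bt(a),\mathbf R)}{[a,0]F_0}
\]
are therefore elliptic. By Proposition \ref{prop:alg},
\[
\Delta F=N_1+\varepsilon N_0,\qquad\text{with }\Delta,N_0,N_1\in\cR,\quad F_0=N_0/\Delta,\quad\varepsilon\in\Bbbk .
\]

It remains to show that $\varepsilon\in\Bbbk_0$. By Lemma \ref{lem:unique}, $F_0$ does not vanish along $\mu+b=0$. So if $N_0$ vanishes there, then so does $\Delta$, and hence so does $N_1$. After cancelling common factors $1-y^{1/2}u_2$, we may assume that $N_0$ has non-zero restriction. By \eqref{eq:boundary}, the restrictions satisfy $\varepsilon N_0=d_\beta\Delta-N_1$. Comparing coefficients of a suitable power of $u_1$ gives $\varepsilon\in\Bbbk_0$.
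\end{proof}

\section{Duality}\label{sec:duality}

We now fix a row of Table \ref{tab}, and distinguish its two pairs by the superscripts $G,\theta$ and $H$.

\subsection{Transforming the equations}
By \eqref{eq:lattices}, the series $\Theta^H_c$ are sums over the two cosets of $\bP^*$ in $\bQ^*$. The pairing between $\bQ^*/\bP^*$ and $\bP/\bQ$ is perfect, so Poisson summation gives
\begin{equation}\label{eq:poisson}
\Theta^H_c\Big(-\frac1{2\tau},\frac z\tau\Big)=J(\tau)\,e\Big(\frac{(z,z)}{2\tau}\Big)\Big(\Theta^{G,\theta}_0(\tau,z)+(-1)^c\,\Theta^{G,\theta}_1(\tau,z)\Big),
\end{equation}
where $J(\tau)\neq0$ is independent of $c$ and $z$. For $\beta=\beta'+\beta''$, expanding both sides shows that
\begin{equation}\label{eq:index}
\tfrac12\|\mu\rho+a\beta'+b\beta''\|^2+\iota_{\beta'}(a,b-a,\mu)+\iota_{\beta''}(a-b,b,\mu)=\tfrac12\|\mu\rho\|^2+\iota_\beta(a,b,\mu),
\end{equation}
where $\|z\|^2=(z,z)$.

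\subsection{Proof of the duality}\label{sec:proof}
The next statement is Theorem \ref{thm:main}.

\begin{thm}\label{thm:duality}
For every $\beta\in\bQ_+$, the series $Z^H_\beta$ and $Z^{G,\theta}_\beta$ lie in $\cK$ and satisfy \eqref{eq:duality}.
\end{thm}

\begin{proof}
We argue by induction on the height of $\beta$, the case $\beta=0$ being trivial. Both families of series are $1$-periodic in $a$ and $b$. So \eqref{eq:duality} for $\beta'$ of smaller height implies that $Z^H_{\beta'}$ and $Z^{G,\theta}_{\beta'}$ have index $\iota_{\beta'}$ in the sense of section \ref{sec:fields}, with $\sigma=2\tau$ and $\sigma=\tau$ respectively. By \eqref{eq:blowup} and \eqref{eq:index}, the entries of $\mathbf B(Z_\beta)$ lie in $\cK$ and have index $\iota_\beta$, for both pairs. Proposition \ref{prop:mero} shows that $Z^H_\beta$ and $Z^{G,\theta}_\beta$ lie in $\cK$.

We can now form the meromorphic function
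\[
Z'_\beta=e(-\iota_\beta/\tau)\,Z^H_\beta(-1/2\tau,\ a/\tau,\ b/\tau,\ \mu/\tau).
\]
Make the same substitution in the two equations \eqref{eq:blowup} for $H$, and use \eqref{eq:poisson}. By \eqref{eq:index}, the exponential factors cancel. By the induction hypothesis, the sum and the difference of the resulting equations are the equations \eqref{eq:blowup} for $(G,\theta)$, with $Z'_\beta$ in place of $Z^{G,\theta}_\beta$. Hence
\[
\mathbf B^{G,\theta}\big(Z'_\beta-Z^{G,\theta}_\beta\big)=0 .
\]

On $\mu+b=0$ we have $Z_\beta^{G,\theta}=d_\beta$ and
\[
Z'_\beta=d_\beta\,e\Big(\big((\rho,\beta)-\tfrac12(\beta,\beta)\big)\frac{ab}{\tau}\Big).
\]
By \eqref{eq:weyl}, $d_\beta=0$ unless $\beta=\rho-w\rho$. In that case $\frac12(\beta,\beta)=(\rho,\rho)-(\rho,w\rho)=(\rho,\beta)$. So the two restrictions agree for every $\beta$, and Lemma \ref{lem:unique} gives $Z'_\beta=Z^{G,\theta}_\beta$.
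\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jacobi}]
Write $x=(a,b,\mu)$. Both $Z^H_\beta$ and $Z^{G,\theta}_\beta$ are invariant under integer translations of $\tau$ and $x$. We transport the invariance of each function to the other by \eqref{eq:duality}. With $s=2$ for $H$ and $s=1$ for $(G,\theta)$, we find that $e(\iota_\beta(x)/s\tau)Z_\beta$ is periodic under $s\tau\Z^3$, and that
\[
Z_\beta\Big(\frac{\tau}{2\tau+1},\frac x{2\tau+1}\Big)=e\Big(\frac{2\,\iota_\beta(x)}{s(2\tau+1)}\Big)Z_\beta(\tau,x).
\]
These are the Jacobi transformation laws of weight $0$ and index $\iota_\beta/s$. The matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate $\Gamma_0(2)$.
\end{proof}

\subsection{An example: simple roots}
Let $\vartheta(x)$ be the odd Jacobi theta function of modulus $\tau$, and let
\[
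\mathsf M(\tau,a,b,\mu)=\frac{\vartheta(\mu)\,\vartheta(\mu+a+b)}{\vartheta(a)\,\vartheta(b)}
\]
be the elliptic genus of a single M-string \cite{HIKLV}. If $\beta$ is a simple root of $\Phi_\theta$, then $\mathbf B(Z_\beta)=0$ and $d_\beta=-1$.

Suppose that $\beta$ is long, and consider $H$. Summing first along the coroot of $\beta$, we write both entries of $\bt(x)$ as combinations, with coefficients independent of $x$, of the two series $\sum_j\fq^{j^2}e(j(\mu+2x))$ with $j\in\Z$ and $j\in\frac12+\Z$. By the addition formula, $[a,b]$ is proportional to $\vartheta(a-b)\vartheta(\mu+a+b)$. So $\mathbf B(\mathsf M)=0$. Since $\mathsf M=-1$ on $\mu+b=0$, Lemma \ref{lem:unique} gives $Z_\beta^H=\mathsf M$. The other three cases differ by a rescaling of the variables, and we obtain
\[
\begin{array}{lll}
\beta\text{ long:}&Z^H_\beta=\mathsf M(\tau,a,b,\mu),\quad&Z^{G,\theta}_\beta=\mathsf M(2\tau,2a,2b,2\mu),\\[2pt]
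\beta\text{ short:}\quad&Z^H_\beta=\mathsf M(2\tau,a,b,\mu),\quad&Z^{G,\theta}_\beta=\mathsf M(\tau,a,b,\mu).
\end{array}
\]
For these coefficients, \eqref{eq:duality} is Jacobi's transformation formula for $\vartheta$.

\begin{thebibliography}{99}

\bibitem{AMSS} P. Aluffi, L. Mihalcea, J. Sch\"urmann and C. Su, \emph{Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

\bibitem{BSY} J.-P. Brasselet, J. Sch\"urmann and S. Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010).

\bibitem{BFG} A. Braverman, M. Finkelberg and D. Gaitsgory, \emph{Uhlenbeck spaces via affine Lie algebras}, in: The Unity of Mathematics, Progr. Math. 244, 2006.

\bibitem{DLNW} Z. Duan, K. Lee, J. Nahmgoong and X. Wang, \emph{Twisted 6d $(2,0)$ SCFTs on a circle}, arXiv:2103.06044.

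\bibitem{FRW} L. Feh\'er, R. Rim\'anyi and A. Weber, \emph{Motivic Chern classes and K-theoretic stable envelopes}, Proc. Lond. Math. Soc. 122 (2021).

\bibitem{FvdP} J. Fresnel and M. van der Put, \emph{Rigid Analytic Geometry and its Applications}, Progr. Math. 218, 2004.

\bibitem{Gal} G. Gallego, \emph{Multiplicative Hitchin fibrations and Langlands duality}, arXiv preprint, 2025.

\bibitem{GS} T. G\'omez and I. Sols, \emph{Moduli space of principal sheaves over projective varieties}, Ann. of Math. 161 (2005).

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES 17 (1963).

\bibitem{GHKSW} J. Gu, B. Haghighat, A. Klemm, K. Sun and X. Wang, \emph{Elliptic blowup equations for 6d SCFTs, III and IV}, arXiv:1911.11724 and arXiv:2006.03030.

\bibitem{HIKLV} B. Haghighat, A. Iqbal, C. Koz\c{c}az, G. Lockhart and C. Vafa, \emph{M-strings}, Comm. Math. Phys. 334 (2015).

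\bibitem{HKK} Y. Hwang, J. Kim and S. Kim, \emph{M5-branes, orientifolds, and S-duality}, arXiv:1607.08557.

\bibitem{KLT} N. Kuhn, O. Leigh and Y. Tanaka, \emph{The blowup formula for the instanton part of Vafa--Witten invariants on projective surfaces}, arXiv:2205.12953.

\bibitem{NY} H. Nakajima and K. Yoshioka, \emph{Instanton counting on blowup. I. 4-dimensional pure gauge theory}, Invent. Math. 162 (2005).

\bibitem{Nek} N. Nekrasov, \emph{Seiberg--Witten prepotential from instanton counting}, Adv. Theor. Math. Phys. 7 (2003).

\bibitem{Tac} Y. Tachikawa, \emph{On S-duality of 5d super Yang--Mills on $S^1$}, arXiv:1110.0531.

\bibitem{Tem1} M. Temkin, \emph{Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case}, Duke Math. J. 161 (2012).

\bibitem{Tem2} M. Temkin, \emph{Functorial desingularization over $\mathbb Q$: boundaries and the embedded case}, Israel J. Math. 224 (2018).

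\bibitem{Tho} R. W. Thomason, \emph{Une formule de Lefschetz en K-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. 68 (1992).

\end{thebibliography}
\end{document}
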